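\documentclass[10pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{mathtools,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sln}{\mathfrak{sl}_{n+1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{|0\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Top}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tor}{\mathrm{tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
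\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mthm}{Main Result}

\begin{document}

\title{The image of inverse reduction for hook-type W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehily embedded each non-principal hook-type $\sln$ W-algebra in the next one tensored with free fields and, for generic levels, identified the image with the kernel of one screening operator. We prove that the identification holds at every level and that it is the first step of an infinite resolution. We then settle the same question for the simple quotients at all noncritical levels. Whenever the embedding descends to them, its image is still the kernel of the screening operator, except at an explicit set of rational levels where the kernel is strictly larger. For subregular W-algebras, these are the admissible levels with denominator $n+1$. For every other hook, there are finitely many.
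\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For $1\le m\le n+1$, let $f^{(m)}\in\sln$ be nilpotent of Jordan type $(n-m+2,1^{m-1})$. We write $\W^\kk(\sln,f^{(m)})$ for the corresponding hook-type W-algebra and $\W_\kk(\sln,f^{(m)})$ for its simple quotient. The values $m=1$, $2$, $n$ and $n+1$ give the principal, subregular, minimal and affine cases. Building on \cite{Sem,Ada,AKR,ACG,Feh21}, Fehily \cite{Feh23} constructed inverse reduction embeddings
\begin{equation}\label{eq:emb}
\W^\kk(\sln,f^{(m)})\hookrightarrow \W^\kk(\sln,f^{(m-1)})\otimes\Pi\otimes\B^{\otimes(m-2)},\qquad 2\le m\le n+1,
\end{equation}
for noncritical $\kk$. Here $\Pi$ is the half-lattice vertex algebra and $\B$ is the bosonic ghost system. For generic $\kk$, his main theorem also says what the image is: the kernel of a screening operator $S$.

Later work has enlarged the supply of embeddings. They were found for all comparable orbits of $\mathfrak{sl}_4$ in \cite{FFFN}, for Virasoro-type reductions in \cite{FKN} and, at generic level, throughout type A by Butson and Nair \cite{BN}. An embedding can be carried from generic to special levels by continuity, as in \cite{Feh23,FKN}. The description of its image cannot, because the kernel of a family of operators may grow at special parameters. Yet the special levels are the ones at which the simple quotients differ from the universal algebras. For these quotients, it was determined in \cite{Ada,AKR,Feh21} when \eqref{eq:emb} descends if $m=2$, and Adamovi\'c \cite{Ada} used the descended screening operator for $\mathfrak{sl}_2$ to build logarithmic modules.

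Our aim is to decide, level by level, whether the screening operator cuts out the image. As far as we know, this was open for general hooks, for the universal algebras as well as the simple ones.

\subsection{Outline}
Section~\ref{sec:ff} recalls the construction of \eqref{eq:emb} and fixes strong generators. The formula for the negatively charged generators is due to Feigin and Semikhatov \cite{FS} when $m=2$, and to Adamovi\'c, M\"oseneder Frajria and Papi \cite{AMP} in general. In Section~\ref{sec:univ}, we remove the genericity hypothesis from Fehily's theorem and extend the screening operator to a resolution.

\begin{mthm}[Theorem~\ref{thm:univ}]
For every $\kk\in\CC$, the image of \eqref{eq:emb} is $\ker S$. More precisely, there is an exact sequence
\[
0\longrightarrow\W^\kk(\sln,f^{(m)})\longrightarrow C^0\xrightarrow{\ S\ }C^1\xrightarrow{\ S\ }C^2\xrightarrow{\ S\ }\cdots,
\]
in which $C^0$ is the right-hand side of \eqref{eq:emb} and $C^{j+1}$ is the $C^0$-module generated by $S(C^j)$.
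\end{mthm}

The proof treats inverse reduction as a localisation, a point of view also taken in \cite{BN}, and recognises the sequence as a Cousin complex in the spirit of \cite{Kem}. It may be compared with the resolutions of admissible $\widehat{\mathfrak{sl}}_2$-modules by standard modules in \cite{CR}.

Section~\ref{sec:simple} concerns simple quotients at noncritical levels. As a preliminary, we check by the method of \cite{AKR,Feh21} that \eqref{eq:emb} descends exactly when
\begin{equation}\label{eq:desc}
l(\kk+n)-(m-2)\notin\ZZ_{>0}\qquad\text{for } l=1,\dots,n-m+2.
\end{equation}
The screening operator descends to an operator $\bar S$ on $\W_\kk(\sln,f^{(m-1)})\otimes\Pi\otimes\B^{\otimes(m-2)}$. One would like its kernel to be $\W_\kk(\sln,f^{(m)})$ whenever \eqref{eq:desc} holds. This is false, and we find all the counterexamples.

\begin{mthm}[Theorem~\ref{thm:simple}]
Let $\kk$ be noncritical and satisfy \eqref{eq:desc}. Then the image of $\W_\kk(\sln,f^{(m)})$ equals $\ker\bar S$, unless
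\begin{equation}\label{eq:exc}
\kk+n=\frac{\uu}{\vv}\quad\text{with }\uu\ge1,\ \vv\ge2\text{ coprime and}\quad (n-m+3-\vv)\,\uu=(m-2)\,\vv.
\end{equation}
Every level of the form \eqref{eq:exc} satisfies \eqref{eq:desc}, and at each of them $\ker\bar S$ is strictly larger than the image.
\end{mthm}

The proof needs no knowledge of the maximal ideals. An argument based on Li's theory of invariant forms \cite{Li} shows that any excess in the kernel is visible in conformal weight one. What remains is a computation with $\gl_{m-1}$. Section~\ref{sec:out} lists some questions that we leave open.

\section{The free-field realisation of $\W^\kk(\sln,f^{(m)})$}\label{sec:ff}

Fix $2\le m\le n+1$ and put
\[
a=n-m+2,\qquad b=m-1,\qquad K=\kk+n,\qquad \lambda_l=lK-(b-1),\qquad \nu=\lambda_1 .
\]
Thus $f^{(m)}$ has Jordan type $(a,1^b)$, and \eqref{eq:desc} says that none of $\lambda_1,\dots,\lambda_a$ is a positive integer. It is convenient to replace $\sln$ by $\gl_{n+1}$. This tensors both sides of \eqref{eq:emb} with a rank-one Heisenberg vertex algebra. The extra factor is untouched by all our maps and is simple for noncritical $\kk$, so the Main Results are unaffected. We set
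\[
V=\W^\kk(\gl_{n+1},f^{(m)}),\qquad U=\W^\kk(\gl_{n+1},f^{(m-1)}),\qquad F=\Pi\otimes\B^{\otimes(b-1)},\qquad E=U\otimes F.
\]
Modes are indexed by $A(z)=\sum_pA_{(p)}z^{-p-1}$.

\subsection{The Wakimoto realisation}\label{sec:wak}
Take $f^{(m)}=\sum_{i=m}^ne_{i+1,i}$, where the $e_{i,j}$ are elementary matrices, and the even good grading of $\g=\gl_{n+1}$ with $\g_0=\gl_m\oplus\gl_1^{a-1}$. Let $M$ be the vertex algebra generated by Heisenberg fields $h_1,\dots,h_{n+1}$ and by ghosts $\beta_\alpha,\gamma_\alpha$, one pair for each positive root $\alpha$ of $\gl_m$, with
\[
h_i(z)h_j(z')\sim\frac{(K+1)\delta_{ij}}{(z-z')^2},\qquad \beta_\alpha(z)\gamma_\alpha(z')\sim\frac{-1}{z-z'}.
\]
Write the roots as $\eps_i-\eps_j$ and set $\eps_m=0$, so that they lie in $\ZZ^b$. We grade $M$ by the \emph{bidegree} $(\Delta,\mu)\in\ZZ\times\ZZ^b$, calling $\Delta$ the degree and $\mu$ the charge. The fields $h_i$, $\beta_\alpha$ and $\gamma_\alpha$ have bidegrees $(1,0)$, $(1,\alpha)$ and $(0,-\alpha)$, and $\pd$ has bidegree $(1,0)$. We use the following known facts.

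\begin{enumerate}
\item[(W1)] For every $\kk$, the algebra $V$ is freely generated by homogeneous fields indexed by a basis of the centraliser of $f^{(m)}$ \cite[Thm.~4.1]{KW}, \cite{DSK}. Their bidegrees are $(1,\eps_i-\eps_j)$, $(1,\eps_i)$, $(a,-\eps_i)$ and $(r,0)$, for $1\le i,j\le b$ and $1\le r\le a$.
\item[(W2)] For every $\kk$, the Miura map followed by the Wakimoto realisation of $\g_0$ embeds $V$ in $M$ \cite{Gen,Nak,Fre}. For generic $\kk$, the image is the joint kernel of the Wakimoto screening operators of $\gl_m$ and the operators $\int\ee^{-\alpha_l/(K+1)}(z)\,dz$, where $\alpha_l=h_l-h_{l+1}$ and $m\le l\le n$ \cite{Gen}, \cite[Sec.~3.2]{Feh23}.
\item[(W3)] The quotient $V/C_2(V)$ is the ring of $\exp(\g_{>0})$-invariant functions on $f^{(m)}+\g_{\ge0}$, and the Miura map induces restriction to $f^{(m)}+\g_0$ \cite{DSK,Nak}.
\end{enumerate}
The reduction complex and the map in (W2) are polynomial in $\kk$. By (W1) and (W2), each bigraded piece of $V$ is therefore a subspace of constant dimension, varying algebraically with $\kk$, of a finite-dimensional piece of $M$. Inclusions between such families pass from generic $\kk$ to all $\kk$. We refer to this as \emph{continuity}.

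Let $\beta_i,\gamma_i$ denote the ghosts of the root $\eps_i-\eps_m$, and let $\bar J_{ij}$ be the Wakimoto currents of $\gl_b$, built from $h_1,\dots,h_b$ and the remaining ghosts. Put $J_{ij}=\bar J_{ij}+{:}\beta_i\gamma_j{:}$ for $i,j\le b$. Then
\begin{equation}\label{eq:JJ}
J_{pq}(z)J_{ij}(z')\sim\frac{(\nu-1)\delta_{pj}\delta_{qi}+\delta_{pq}\delta_{ij}}{(z-z')^2}+\frac{\delta_{qi}J_{pj}(z')-\delta_{pj}J_{iq}(z')}{z-z'}.
\end{equation}
For $m\le l\le n+1$ and a tuple $A=(A_1,\dots,A_b)$ of vectors in $M$, define
\[
(\nabla_lA)_j=K\pd A_j+\sum_{i=1}^bJ_{ij,(-1)}A_i-h_{l,(-1)}A_j .
\]
In the coordinates of \cite{Feh23}, the Wakimoto currents of $\gl_m$ are the $J_{ij}$ together with $J_{im}=\beta_i$, $J_{mj}=-(\nabla_m\gamma)_j$ and $J_{mm}=h_m-\sum_i{:}\beta_i\gamma_i{:}$. This is the usual recursive form of the realisation \cite{Fre}; the case $m=4$ is written out in \cite[App.~A]{Feh23}.

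Call $A$ a \emph{covector} if $J_{pq,(0)}A_j=-\delta_{pj}A_q$ and $J_{pq,(r)}A_j=0$ for $r>0$. The tuple $\gamma$ is a covector. If $A$ is one, then \eqref{eq:JJ} gives $J_{pq,(1)}\sum_iJ_{ij,(-1)}A_i=K\delta_{pj}A_q$, while $J_{pq,(1)}\pd A_j=-\delta_{pj}A_q$. Hence each $\nabla_l$ preserves covectors.

\subsection{Strong generators}
For noncritical $\kk$, the next formula is contained in \cite[Thm.~A]{AMP}. We give a short verification.

\begin{lemma}
The vectors $J_{ij}$, $P^{+,i}=\beta_i$ and $P^{-,i}=(\nabla_{n+1}\cdots\nabla_m\gamma)_i$, for $i,j\le b$, lie in $V$.
\end{lemma}
\begin{proof}
By continuity, we may take $\kk$ generic. The vectors are built from the $\gl_m$ currents and the $h_l$ with $l>m$, so the screening operators of $\gl_m$ kill them. Now let $m\le l\le n$. The $l$-th screening operator kills $J_{ij}$ and $\beta_i$, and it commutes with $\nabla_{l'}$ for $l'>l+1$. Write $\nabla_l=\mathcal D-h_{l,(-1)}$ and $\sigma=h_l+h_{l+1}$. If $A$ involves neither $h_l$ nor $h_{l+1}$, then
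\[
\nabla_{l+1}\nabla_lA=\mathcal D^2A-\sigma\mathcal DA+\tfrac14(\sigma^2-2K\pd\sigma)A-\tfrac14(\alpha_l^2+2K\pd\alpha_l)A .
\]
So $\alpha_l$ enters only through the Virasoro vector $(\alpha_l^2+2K\pd\alpha_l)/4(K+1)$. The screening field is primary of weight $1$ for this vector, so its residue kills the expression.
\end{proof}

The quotient $M/C_2(M)$ is the polynomial ring in the $h_i,\beta_\alpha,\gamma_\alpha$. In it, the $\gl_m$ currents form the matrix
\[
g\begin{pmatrix}\bar J&\beta\\0&h_m\end{pmatrix}g^{-1},\qquad g=\begin{pmatrix}1&0\\-\gamma^{\mathrm t}&1\end{pmatrix}.
\]
By induction, this matrix has eigenvalues $h_1,\dots,h_m$, and $\bar J$ is a dominant function of its $b^2$ variables. The coefficients of the characteristic polynomial are invariant functions on $f^{(m)}+\g_{\ge0}$. By (W3), we may therefore choose $W_r\in V$ of bidegree $(r,0)$, for $1\le r\le a$, whose class in $M/C_2(M)$ is the $r$-th elementary symmetric polynomial in $h_1,\dots,h_{n+1}$.

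We call $J_{ij}$, $P^{\pm,i}$ and $W_r$ the \emph{generators}. The commuting operators
\[
x_r=P^{+,1}_{(-r-1)}
\]
will play the central role.

\begin{lemma}\label{lem:pbw}
Order the negative modes of the generators in any way that puts $x_0,x_1,\dots$ first. Then the ordered monomials, applied to $\vac$, form a basis of $V$. Moreover, for every $j\ge0$, the map
\[
V\Big/\sum_{0\le r<j}x_rV\longrightarrow M\Big/\sum_{0\le r<j}x_rM
\]
is injective.
\end{lemma}
\begin{proof}
As a vector space, $M$ is the ring of differential polynomials in the free fields, and $x_r$ multiplies by $\pd^r\beta_1/r!$. Filter $M$ by the number of factors that are derivatives of an $h_i$ or a $\beta_\alpha$. Every contraction lowers this number, so the symbol of a normally ordered product is the product of the symbols. The symbol of a generator is its class in $M/C_2(M)$. For $P^+$, $J$ and $P^-$, these classes are $\beta$, $\bar J+\beta\gamma^{\mathrm t}$ and $\prod_{l\ge m}(J^{\mathrm t}-h_l)\gamma$.

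Consider the Jacobian matrix of $(P^+;J;W;P^-)$ with respect to the four groups of variables $\beta$; those of $\bar J$; $h_m,\dots,h_{n+1}$; and $\gamma$. At a general point with $\beta=0$, it is block triangular. Its diagonal blocks are invertible, because $\bar J$ is dominant and the $h_l$ are distinct. The corresponding map of jets of any order then has invertible Jacobian at the constant jet, where all the $\pd^r\beta_1$ vanish.

It follows that the derivatives of the symbols are algebraically independent. It also follows that, on setting $\beta_1,\dots,\pd^{j-1}\beta_1$ to zero, the remaining ones stay independent. The first fact shows that the ordered monomials are linearly independent, and they span by the dimension count in (W1). The second shows that the monomials free of $x_0,\dots,x_{j-1}$ are independent modulo $\sum_{r<j}x_rM$.
\end{proof}

\subsection{Bosonisation and inverse reduction}
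Let $c,d$ be isotropic with $\langle c,d\rangle=2$, and put $\eta=\frac12(c+d)$. The vertex superalgebra of the lattice $\ZZ c+\ZZ\eta$ is $\bigoplus_{j\in\ZZ}\Pi_j$, where $\Pi=\Pi_0$ is generated by $c$, $d$ and $\ee^{\pm c}$, and $\Pi_j=\Pi\cdot\ee^{j\eta}$. The screening operator
\[
S=\int\ee^\eta(z)\,dz
\]
is an odd derivation mapping $\Pi_j$ to $\Pi_{j+1}$. Its kernel on $\Pi$ is a ghost system with $\beta=\ee^c$ \cite{FMS}. As $\ee^{\pm\eta}$ is a pair of free fermions, $S^2=0$ and $\ee^{-\eta}_{(-1)}$ is a contracting homotopy, up to sign.

Let $M_j$ be the result of replacing the ghost system $(\beta_1,\gamma_1)$ in $M$ by $\Pi_j$. We obtain an exact sequence of $M$-modules
\begin{equation}\label{eq:fms}
0\longrightarrow M\longrightarrow M_0\xrightarrow{\ S\ }M_1\xrightarrow{\ S\ }M_2\xrightarrow{\ S\ }\cdots .
\end{equation}
The bigrading extends to $M_0$, with $c$ and $d$ in bidegree $(1,0)$ and $\ee^{rc}$ in bidegree $(r,r\eps_1)$.

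We take the following from \cite[Secs.~4.2 and 4.3]{Feh23}; see also \cite{Feh21} for $m=2$. There is a change of variables, polynomial in $\kk$, which preserves bidegrees, fixes $\ee^{\pm c}$ and identifies $M_0$ with $M'\otimes F$. Here $M'$ is the free-field algebra of $U$, and $U\subset M'$ is realised using the nilpotent element $e_{m,1}+f^{(m)}$. Under this identification,
\[
V\subset E=U\otimes F\subset M_0
\]
for noncritical $\kk$, and so for all $\kk$ by continuity. This inclusion is \eqref{eq:emb}. The screening operator of \cite{Feh23} is the restriction of $S$ to $E$, rewritten in the new variables. We keep the original variables, in which it visibly makes sense at every level.

\section{The screening operator at arbitrary level}\label{sec:univ}

\subsection{Localisation}
The operator $x_0=\ee^c_{(-1)}$ is bijective on $\Pi$ (see the proof of Lemma~\ref{lem:loc}), and hence on $E$. We introduce the auxiliary grading
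\[
D=\Delta-\mu_1-\tfrac12\sum_{i>1}\mu_i .
\]
It is zero on $x_0$ and at least $\frac12$ on every other negative mode of a generator.

\begin{lemma}\label{lem:dense}
We have $E=\bigcup_{p\ge0}x_0^{-p}V$. In particular, $D\ge0$ on $E$ and the bigraded pieces of $E$ are finite-dimensional.
\end{lemma}
\begin{proof}
The union lies in $E$. By Lemma~\ref{lem:pbw}, it has a basis of ordered monomials in which $x_0$ has an arbitrary integer exponent. The grading $D$ shows that its bigraded pieces are finite-dimensional. It is thus enough to compare characters.

Let $i,j\ge2$. The centraliser of $e_{m,1}+f^{(m)}$ gives free generators of $U$ of bidegrees
\[
(1,\eps_i-\eps_j),\quad(1,\eps_i-\eps_1),\quad(a+1,\eps_1-\eps_i),\quad(r,0)\ \ (1\le r\le a),\quad(a+1,0).
\]
Modulo the bidegree $(1,\eps_1)$ of $x_0$, these are the bidegrees of $J_{ij}$, $J_{i1}$, $P^{-,i}$, $W_r$ and $P^{-,1}$. In the same sense, the fields $c$, $d$ and the ghosts of $F$ match $\pd P^{+,1}$, $J_{11}$ and the pairs $P^{+,i},J_{1i}$. Finally, $\ee^{rc}$ matches $x_0^r$. The characters agree.
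\end{proof}

\begin{lemma}\label{lem:loc}
Let $j\ge0$ and let $\X$ be a subquotient of the $E$-module $M_j$. Then $x_j$ is bijective on $\X$ and $x_r$ is locally nilpotent for $r<j$. The $E$-submodule generated by a $V$-submodule $\Y\subset\X$ is $\Y[x_j^{-1}]=\bigcup_px_j^{-p}\Y$.
\end{lemma}
\begin{proof}
On $M_j$, we have
\[
\ee^{\pm c}(z)=\mathsf s^{\pm1}z^{\pm j}\exp\Big(\pm\sum_{p>0}\frac{c_{(-p)}}pz^p\Big)\exp\Big(\mp\sum_{p>0}\frac{c_{(p)}}pz^{-p}\Big),
\]
where $\mathsf s$ is the lattice shift. All the operators here commute. Fix $y\in M_j$ and work in the commutative ring that they generate, modulo the annihilator of $y$. In this ring, the $c_{(p)}$ with $p>0$ are nilpotent and almost all zero. So $\ee^{\pm c}(z)$ are mutually inverse Laurent series, $x_r$ is nilpotent for $r<j$, and $x_j$ is a unit.

If $x'$ is the coefficient of $z^{-j}$ in $\ee^{-c}(z)$, then $x_jx'$ is unipotent. Hence $x_j^{-1}$ is a polynomial in $x_j$ and $x'$, and $x_j^{-1}$ preserves $E$-submodules. This proves the first assertion for all subquotients. With Lemma~\ref{lem:dense}, it also shows that $V$ and $\ee^{-c}$ generate $E$. In the other direction, inverting the series $\ee^c(z)$ expresses each mode of $\ee^{-c}$ as a polynomial in $x_j^{-1}$ and the $x_r$.

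It remains to see that $\Y[x_j^{-1}]$ is stable under $V$. For $A\in V$, the commutator $[x_j,A_{(q)}]$ is a combination of modes of the vectors $P^{+,1}_{(r)}A$ with $r\ge0$. These have smaller $D$ than $A$. So the number of nonzero terms in
\begin{equation}\label{eq:ore}
x_j^pA_{(q)}=\sum_{r\ge0}\binom pr(\operatorname{ad}x_j)^r(A_{(q)})\,x_j^{p-r}
\end{equation}
is bounded independently of $p$. Taking $p$ large gives the stability.
\end{proof}

\subsection{The resolution}
Put $C^0=E$, and let $C^{j+1}$ be the $E$-submodule of $M_{j+1}$ generated by $S(C^j)$.

\begin{theorem}\label{thm:univ}
For every $\kk\in\CC$, the sequence $0\to V\to C^0\xrightarrow{S}C^1\xrightarrow{S}\cdots$ is exact. In particular, $V=E\cap M$ is the kernel of $S$ on $E$.
\end{theorem}
\begin{proof}
Put $V^0=V$ and $V^{j+1}=S(C^j)$. Then $C^j=V^j[x_j^{-1}]$ by Lemmas~\ref{lem:dense} and~\ref{lem:loc}. Let $Z^j$ be the kernel of $S$ on $M_j$. The quotient $M_j/Z^j$ embeds in $M_{j+1}$, where $x_j$ is locally nilpotent, so $M_j=Z^j[x_j^{-1}]$. Set $G^j=Z^j/V^j$. Exactness at $C^j$ means that $Z^j\cap V^j[x_j^{-1}]=V^j$, that is, that $x_j$ is injective on $G^j$.

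We prove by induction that $x_j,x_{j+1},\dots$ is a regular sequence on $G^j$, meaning that each term is injective on the quotient by the earlier ones. For $j=0$, we have $G^0=M/V$. Both $V$ and $M$ are free over $\CC[x_0,x_1,\dots]$. By Lemma~\ref{lem:pbw}, reduction modulo $x_0,\dots,x_{r-1}$ preserves the exactness of $0\to V\to M\to G^0\to0$ for every $r$. The snake lemma, applied to $x_r$ on the reduced sequence, then shows that $x_r$ is injective on the reduction of $G^0$.

Assume the claim for $j$. By \eqref{eq:fms},
\[
G^{j+1}=S(M_j)/S(C^j)\simeq M_j/(Z^j+C^j)\simeq G^j[x_j^{-1}]/G^j .
\]
This module has an increasing exhaustive filtration whose successive quotients are all $G^j/x_jG^j$. The sequence $x_{j+1},x_{j+2},\dots$ is regular on that quotient, and regularity survives extensions and increasing unions.
\end{proof}

\section{Simple quotients}\label{sec:simple}

From now on, $\kk$ is noncritical. Let $I\subset E$ be the tensor product of the maximal ideal of $U$ with $F$. Then $\bar E=E/I$ is simple. Write $\bar V$ for the image of $V$ in $\bar E$, and put
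\[
N=E/V,\qquad\bar N=\bar E/\bar V .
\]
The embedding \eqref{eq:emb} \emph{descends} if $\bar V$ is simple. By Theorem~\ref{thm:univ}, $N$ is a $V$-submodule of $M_0/M$.

\subsection{Modes of the generators}
Let $\tau$ be a real linear function of the bidegree. Call a mode of a generator positive, neutral or negative according to the sign of $\tau$ on its bidegree.

\begin{lemma}\label{lem:order}
Let $y$ be a homogeneous vector of a bigraded $V$-module, and suppose that all negative modes kill $y$. Then $V\cdot y$ is spanned by products of positive modes applied to products of neutral modes applied to $y$. In particular, $\tau\ge\tau(y)$ on $V\cdot y$.
\end{lemma}
\begin{proof}
A mode of a normally ordered monomial acts on a given vector as a finite sum of products of modes of its factors. The commutator of modes of two generators is a sum of modes of vectors whose degree is less than the sum of their two degrees. Induction on the sum of the degrees of the generators occurring therefore allows us to reorder any product of modes.
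\end{proof}

For $\chi\in\{0,1\}$, let $D_\chi=\Delta-\sum_i\mu_i-\chi\mu_1$, and let $o(A)=A_{(D_\chi(A)-1)}$ be the mode of $A\in M$ that preserves $D_\chi$. We let these modes act on the lowest $D_\chi$-component of $M$ if $\chi=0$, and on that of $M_0/M$ if $\chi=1$. These components contain $\vac$ and the class $w$ of $\ee^{-c}$, respectively. Define
\[
t_i=o(\beta_i),\qquad\pd_i=o(\gamma_i),\qquad q_i=o(P^{-,i}),\qquad T_{ij}=o(J_{ij})-\chi(\nu-1)\delta_{i1}\delta_{j1}.
\]
Thus $t_1=x_\chi$. By \eqref{eq:JJ}, the $T_{ij}$ satisfy the relations of $\gl_b$, and
\[
[\pd_i,t_j]=\delta_{ij},\qquad[T_{ij},t_l]=\delta_{jl}t_i,\qquad[T_{ij},\pd_l]=-\delta_{il}\pd_j,\qquad[T_{ij},q_l]=-\delta_{il}q_j .
\]
The $\pd_i$ kill $\vac$, respectively $w$. For a tuple $A$, put $(\bT A)_j=\sum_iT_{ij}A_i$. Finally, let
\[
R(t)=\prod_{l=1}^a(t-\lambda_l).
\]

\begin{lemma}\label{lem:zero}
For $y$ in the lowest component, $(q_1y,\dots,q_by)=R(\bT+1-\chi)(\pd_1y,\dots,\pd_by)$.
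\end{lemma}
\begin{proof}
On the lowest component, Zhu's formulae \cite{Zhu} read
\[
o(\pd A)=-D_\chi(A)o(A),\qquad o(A_{(-1)}A')=o(A)o(A')-\sum_{r\ge0}\binom{D_\chi(A)}{r+1}o(A_{(r)}A').
\]
Put $\chi_j=\chi\delta_{j1}$. Let $A$ be a covector of degree $\delta$, with $A_j$ of charge $-\eps_j$, that does not involve $h_l$. Then $D_\chi(A_j)=\delta+1+\chi_j$ and $D_\chi(J_{ij})=1-\chi_i+\chi_j$. As $o(h_l)=0$, we obtain
\[
o\big((\nabla_lA)_j\big)=\sum_io(J_{ij})o(A_i)+\big(b-\chi+b\chi_j-K(\delta+1+\chi_j)\big)o(A_j).
\]
Since $K-b=\nu-1$, this says that $o(\nabla_lA)=(\bT+1-\chi-\lambda_{\delta+1})\,o(A)$. Apply it $a$ times, starting from $A=\gamma$.
\end{proof}

\subsection{Descent}
The first proposition is known for $m=2$ \cite{Ada,AKR,Feh21}, and the case $j=1$ of \eqref{eq:norm} is the coefficient computed in \cite[Thm.~A]{AMP}.

\begin{proposition}\label{prop:desc}
The embedding descends if and only if \eqref{eq:desc} holds. In that case, every nonzero $V$-submodule of $\bar E$ contains $\vac$.
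\end{proposition}
\begin{proof}
Take $\chi=0$. The operator $\bT$ has eigenvalue $j-1$ on $(t_1^{j-1}\vac,0,\dots,0)$, so Lemma~\ref{lem:zero} gives
\begin{equation}\label{eq:norm}
P^{-,1}_{(a)}x_0^j\vac=jR(j)\,x_0^{j-1}\vac .
\end{equation}
If $\Y\subset\bar E$ is a nonzero $V$-submodule, then $\Y[x_0^{-1}]=\bar E$ by Lemma~\ref{lem:loc} and simplicity. So $\Y$ contains some $x_0^j\vac$. If \eqref{eq:desc} holds, then \eqref{eq:norm} shows that $\vac\in\Y$, and $\bar V$ is simple.

Suppose instead that $R(j)=0$ for some integer $j\ge1$. Take $\tau=D+\varepsilon\mu_1$ with $\varepsilon>0$ small. The negative modes are $P^{-,1}_{(a)}$ and those that lower $D$, and they all kill $x_0^j\vac$. This vector is nonzero in $\bar V$. By Lemma~\ref{lem:order}, it generates a proper ideal.
\end{proof}

Let $IC^1$ be the $E$-submodule of $C^1$ spanned by the $A_{(p)}y$ with $A\in I$ and $y\in C^1$. Then $C^1/IC^1$ is the largest quotient of $C^1$ that is an $\bar E$-module. Let $\bar N_\tor$ be the set of vectors of $\bar N$ that are killed by a power of $x_1$.

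\begin{proposition}\label{prop:sbar}
The operator $S$ induces a $V$-module map $\bar S\colon\bar E\to C^1/IC^1$, and $\ker\bar S/\bar V=\bar N_\tor$.
\end{proposition}
\begin{proof}
Let $C'=S(I)[x_1^{-1}]$, which is the $E$-submodule generated by $S(I)$. By Theorem~\ref{thm:univ}, a vector $y\in E$ satisfies $Sy\in C'$ if and only if $x_1^py\in I+V$ for some $p$. So it is enough to show that $C'=IC^1$.

For $A\in I$, skew-symmetry gives $SA=\sum_{p\ge0}\frac{(-1)^{p+1}}{p!}\pd^p(A_{(p)}\ee^\eta)$. Here $\ee^\eta=-Sc\in C^1$, and $IC^1$ is stable under $\pd$. Hence $S(I)\subset IC^1$, and so $C'\subset IC^1$.

Conversely, the modes of $I\cap V$ map $S(E)$ into $S(I)$. By \eqref{eq:ore}, they map $C^1=S(E)[x_1^{-1}]$ into $C'$. The annihilator of $C^1/C'$ is therefore an ideal of $E$ containing $I\cap V$. It then contains $(I\cap V)[x_0^{-1}]=I$.
\end{proof}

\subsection{Reduction to conformal weight one}
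The vertex algebra $V$ does not depend on the good grading \cite{AKM}. The Dynkin grading equips it with a conformal vector $L$ for which the currents are primary \cite[Thm.~2.1]{KW} and the $P^{\pm,i}$ have weight $\frac{a+1}2$. Thus
\[
L_0=\Delta+\tfrac{a-1}2\sum_i\mu_i,\qquad L_1V_{(1,0)}=0,
\]
where subscripts denote bidegrees. By Lemma~\ref{lem:dense}, the formula for $L_0$ also holds on $E$, and $E_{(0,0)}=\CC\vac$. It follows that $L_1$ induces linear functionals on $N_{(1,0)}$ and $\bar N_{(1,0)}$. As $\mu_i$ is the eigenvalue of $J_{ii,(0)}$, all $V$-submodules of $\bar E$ and $\bar N$ are bigraded.

\begin{proposition}\label{prop:one}
Assume \eqref{eq:desc}. Every nonzero $V$-submodule of $\bar N$ contains a vector $y$ of bidegree $(1,0)$ with $L_1y\ne0$.
\end{proposition}
\begin{proof}
Let $\Y\supsetneq\bar V$ be the preimage of the submodule in $\bar E$. Its bigraded pieces are finite-dimensional, and $L_0$ is bounded below in each charge. So its graded dual $\Y'$ is a $\bar V$-module, the contragredient \cite{FHL,HLZ}. (For half-integer weights, $(-1)^{L_0}$ is read as $e^{\pi iL_0}$.)

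Suppose that $L_1\Y_{(1,0)}=0$. Then the projection $\Y\to\CC\vac$ is an element of $\Y'$ killed by $L_{-1}$. Any such vector is the image of $\vac$ under a module map $\bar V\to\Y'$ \cite[Sec.~3]{Li}. The composite of this map with the restriction $\Y'\to\bar V'$ is a nonzero map of simple modules, hence an isomorphism. The restriction therefore splits. Dualising, $\bar V$ has a complementary submodule in $\Y$. This complement is nonzero and does not contain $\vac$, contradicting Proposition~\ref{prop:desc}.
\end{proof}

\subsection{The lowest component of $N$}
We now take $\chi=1$, so that $t_1=x_1$. By Lemmas~\ref{lem:pbw} and~\ref{lem:dense}, we have $D_1\ge1$ on $N$. The component $\Top$ with $D_1=1$ has the basis
\begin{equation}\label{eq:basis}
T_{12}^{r_2}\cdots T_{1b}^{r_b}\,t_1^{p_1}\cdots t_b^{p_b}\,w,\qquad r_i,p_i\ge0 .
\end{equation}
The vector $w$ has bidegree $(-1,-\eps_1)$. It satisfies $T_{11}w=-\nu w$ and $T_{ij}w=0$ for $i\ge2$. The operator $t_1$ raises the degree by $2$, while $t_i$ and $T_{1i}$ raise it by $1$ for $i\ge2$. A bar denotes the image in $\bar N$.

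\begin{lemma}\label{lem:van}
Assume \eqref{eq:desc}. A homogeneous $y\in\bar\Top$ is zero if either
\begin{enumerate}
\item[(a)] it has degree greater than $1$ and is killed by the $T_{i1}$ with $i\ge2$ and by all the $q_i$; or
\item[(b)] it has charge $j\eps_1$ with $j>0$, and is killed by $q_1$ and by the $T_{i1}$ and $t_i$ with $i\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\varepsilon>0$, take
\[
\tau=D_1+\varepsilon\Big(2\mu_1+\sum_{i>1}\mu_i\Big)\ \text{ in (a)},\qquad\tau=D_1+\varepsilon\Big(\mu_1-\sum_{i>1}\mu_i\Big)\ \text{ in (b)}.
\]
The negative modes are the listed operators and the modes that lower $D_1$, so they all kill $y$. Also $\tau(y)>1$. By Lemma~\ref{lem:order}, $V\cdot y$ has no vector of bidegree $(1,0)$. Now apply Proposition~\ref{prop:one}.
\end{proof}

The space $N_{(1,0)}\subset\Top$ consists of the vectors
\begin{equation}\label{eq:y}
y=c_1t_1w+\sum_{i\ge2}c_it_iT_{1i}w,\qquad\text{and}\qquad T_{i1}y=(c_1+\nu c_i)t_iw\quad(i\ge2).
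\end{equation}
We single out
\[
s=t_1w\quad\text{if }b=1,\qquad s=\nu t_1w-\sum_{i\ge2}t_iT_{1i}w\quad\text{if }b\ge2 .
\]
If $b\ge2$ and $\nu\ne0$, then $s$ spans the joint kernel of the $T_{i1}$, $i\ge2$, in $N_{(1,0)}$.

\begin{lemma}\label{lem:s}
If $b=1$, then $L_1s=a+1$. If $b\ge2$, then
\[
L_1s=\lambda_{a+1},\qquad q_1s=\nu R(-K)w,\qquad q_is=-R(-K)T_{1i}w\quad(i\ge2),
\]
where $R(-K)=(-1)^a\lambda_2\cdots\lambda_{a+1}$.
\end{lemma}
\begin{proof}
Let $i\ge2$. As $D\ge0$ on $E$, the operator $L_1$ kills $P^{+,1}$, $P^{+,i}$, $J_{1i}$ and $\ee^{-c}$, while $P^{+,i}_{(0)}$ and $J_{1i,(0)}$ kill $\ee^{-c}$. A quasiprimary vector $A$ of weight $\delta$ satisfies $[L_1,A_{(p)}]=(2\delta-p-2)A_{(p+1)}$. Hence
\[
L_1x_1\ee^{-c}=(a+1)\vac,\qquad L_1P^{+,i}_{(-1)}J_{1i,(-1)}\ee^{-c}=a\,[P^{+,i}_{(0)},J_{1i,(-1)}]\,\ee^{-c}=-a\vac .
\]
This gives the values of $L_1s$, since $(a+1)\nu+a(b-1)=\lambda_{a+1}$.

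For $b\ge2$, the tuple $(\pd_is)_i$ is $A=(\nu w,-T_{12}w,\dots,-T_{1b}w)$. The $\gl_b$ relations give $\bT A=-(\nu+b-1)A=-KA$. The remaining formulae now follow from Lemma~\ref{lem:zero}.
\end{proof}

\begin{proposition}\label{prop:rho}
Assume \eqref{eq:desc}. Suppose either that $b=1$ and $l_0=0$, or that $b\ge2$ and $\lambda_{l_0}=0$ for some $l_0\in\{2,\dots,a\}$. Then $\bar s\ne0$, we have $t_i\bar s=0$ for $i\ge2$, and
\begin{equation}\label{eq:rho}
q_1t_1^j\bar s=\rho(j)\,t_1^{j-1}\bar s\quad(j\ge1),\qquad\text{where}\quad\rho(j)=(j+1)\prod_{\substack{1\le l\le a+1\\l\ne l_0+1}}(j-\lambda_l).
\end{equation}
\end{proposition}
\begin{proof}
If $b=1$, then $\bar s\ne0$ because $L_1s\ne0$. Lemma~\ref{lem:zero} gives $q_1t_1^{j+1}w=(j+1)R(j-K)t_1^jw$, which is \eqref{eq:rho}.

Let $b\ge2$. Then $K=(b-1)/l_0>0$ and $\lambda_l=(l-l_0)K$. So $\nu\ne0$, $\lambda_{a+1}\ne0$ and $R(0)=R(-K)=0$. By Lemma~\ref{lem:s}, $\bar s\ne0$ and all the $q_i$ kill $s$. In the rest of the proof, $i$ and $i'$ range over $2,\dots,b$.

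\emph{Step 1: the submodule generated by $s$.} Apply Lemma~\ref{lem:order} to $s\in N$, with $\tau$ as in case (a) above. The neutral modes are the $o(W_r)$, the $T_{ii'}$ and, up to a constant, $T_{11}$. The last two kinds act on $s$ by scalars. The vector $o(W_r)s$ is killed by the $T_{i1}$, since $\tau\ge\tau(s)$ on $V\cdot s$, so it is also a multiple of $s$. Therefore $\Top\cap V\cdot s$ is spanned by the monomials \eqref{eq:basis} with $s$ in place of $w$.

\emph{Step 2: $t_i\bar s=0$.} Define a linear map $\Phi\colon\Top\to\CC[t_1,\dots,t_b]$ by sending \eqref{eq:basis} to $t_1^{p_1}\cdots t_b^{p_b}$ if all the $r_i$ vanish, and to $0$ otherwise. It kills $T_{1i}\Top$, commutes with $t_1$ and the $\pd_i$, and intertwines $T_{ii'}$ with $t_i\pd_{i'}$. Using $[T_{1i},t_i]=t_1$, we find
\[
\Phi(s)=Kt_1,\qquad\Phi(t_is)=(K+1)t_1t_i .
\]
For any tuple $A$, we have $\Phi((\bT A)_{i'})=\sum_it_i\pd_{i'}\Phi(A_i)$. This vanishes when the $\Phi(A_i)$ are polynomials in $t_1$ alone, as they are for $A=(\pd_lt_is)_l$. Lemma~\ref{lem:zero} thus gives $\Phi(q_{i'}t_is)=R(0)\Phi(\pd_{i'}t_is)=0$.

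By Step~1, $q_{i'}t_is$ is a multiple of $s$, so it is zero. The $T_{i'1}$ also kill $t_is$, and hence so does $q_1=-[T_{21},q_2]$. As $t_is$ has degree $2$, Lemma~\ref{lem:van}(a) gives $t_i\bar s=0$.

\emph{Step 3: the coefficient.} Let $\phi$ be $\Phi$ followed by evaluation at $(1,0,\dots,0)$. It kills $T_{1i}\Top$ and $T_{ii'}\Top$. By Step~1, $q_1t_1^js$ is a combination of $t_1^{j-1}s$ and monomials that contain both some $T_{1i}$ and some $t_i$. The latter are killed by $\phi$, and they vanish in $\bar N$ by Step~2. Since $\phi(t_1^{j-1}s)=K$, it remains to show that $\phi(q_1t_1^js)=K\rho(j)$.

Consider tuples $A$ in $\Top$ whose $l$-th entry has charge $j\eps_1-\eps_l$. They are preserved by $\bT$, and $T_{11}A_1=(j-\nu)A_1$. Put $\phi_1(A)=\phi(A_1)$ and $\phi_2(A)=\sum_i\phi(T_{i1}A_i)$. From $[T_{i1},T_{1i}]=T_{ii}-T_{11}$ and $[T_{i1},T_{i'i}]=-T_{i'1}$, we get
\[
\phi_1(\bT A)=(j-\nu)\phi_1(A)+\phi_2(A),\qquad\phi_2(\bT A)=-(b-1)\phi_1(\bT A).
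\]
Consequently, $\phi_1(\bT^2A)=(j-K)\phi_1(\bT A)$. Because $\lambda_{l_0}=0$, this implies
\[
\phi_1(R(\bT)A)=\phi_1(\bT A)\prod_{\substack{1\le l\le a\\l\ne l_0}}(j-\lambda_{l+1}).
\]
Now take $A=(\pd_lt_1^js)_l$. Then $\phi_1(A)=jK+\nu$. From $[T_{i1},\pd_i]=-\pd_1$ and $T_{i1}t_1^js=jt_1^{j-1}t_is$, we obtain $\phi_2(A)=(b-1)\big(j(K+1)-\phi_1(A)\big)$. With $b-1=K-\nu$, this yields
\[
\phi_1(\bT A)=(j-K)(jK+\nu)+(K-\nu)j(K+1)=K(j+1)(j-\lambda_1).
\]
Hence $\phi(q_1t_1^js)=\phi_1(R(\bT)A)=K\rho(j)$.
\end{proof}

\subsection{The kernel of the screening operator}
In our notation, \eqref{eq:exc} says that $K=\uu/\vv>0$ in lowest terms, with $\vv\ge2$ and $\lambda_{a+1}=\uu$.

\begin{theorem}\label{thm:simple}
Let $\kk$ be noncritical. If \eqref{eq:desc} holds and \eqref{eq:exc} does not, then $\ker\bar S=\bar V$. If \eqref{eq:exc} holds, then so does \eqref{eq:desc}, and $\ker\bar S\supsetneq\bar V$.
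\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sbar}, we have to decide when the submodule $\bar N_\tor$ is nonzero.

\emph{Sufficiency.} Assume \eqref{eq:exc} and put $l_0=a+1-\vv$. Then $l_0K=b-1$, so $\lambda_l=(l-l_0)\uu/\vv$. For $l\le a$, we have $l-l_0<\vv$, so \eqref{eq:desc} holds. If $b=1$, then $l_0=0$. If $b\ge2$, then $l_0$ is a positive multiple of $\vv$, so $2\le l_0\le a-1$. Proposition~\ref{prop:rho} thus applies, and $\rho(\uu)=0$ because $\lambda_{a+1}=\uu$ and $l_0\neq a$.

The vector $t_1^\uu\bar s$ is then killed by $q_1$. For $i\ge2$, it is also killed by $t_i$, and by $T_{i1}$ since $[T_{i1},t_1]=t_i$. It vanishes by Lemma~\ref{lem:van}(b). Hence $0\ne\bar s\in\bar N_\tor$.

\emph{Necessity.} Assume \eqref{eq:desc} and $\bar N_\tor\ne0$. By Proposition~\ref{prop:one}, there is $y$ as in \eqref{eq:y} with $\bar y\in\bar N_\tor$ and $L_1y\ne0$. We first show that $y$ is a multiple of $s$ and that the hypothesis of Proposition~\ref{prop:rho} holds. This is clear if $b=1$, so let $b\ge2$.

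We claim that neither $\bar w$ nor $t_i\bar w$, for $i\ge2$, lies in $\bar N_\tor$. Otherwise $t_1^pt_i\bar w=0$ for some $p$ and some $i\geq2$. Applying $T_{i1}^p$ gives $t_i^r\bar w=0$ with $r=p+1$. This means that $x_0^{-1}(P^{+,i}_{(-1)})^r\vac\in\bar V$. That vector has $\Delta=r-1$ and $\mu_i=r$, whereas $\Delta\ge\mu_i$ on $V$, so it is zero in $\bar E$. Applying $x_0$ and then $J_{1i,(0)}^r$ gives $x_0^r\vac=0$ in $\bar E$, which is absurd. This proves the claim.

Now $T_{i1}\bar y$ and $q_1\bar y$ lie in $\bar N_\tor$, and $q_1y$ is a multiple of $w$. By the claim and \eqref{eq:y},
\[
c_1+\nu c_i=0\quad(i\ge2),\qquad q_1y=0 .
\]

Suppose that $\nu=0$. Then $\lambda_2=b-1$ is a positive integer, so \eqref{eq:desc} forces $a=1$. Lemma~\ref{lem:zero} gives $q_1=\sum_{l=1}^bT_{l1}\pd_l$, whence $[q_1,t_1]=T_{11}+\sum_lt_l\pd_l$. This operator has eigenvalue $2(r+1)$ on $t_1^ry$. So $q_1t_1^jy=j(j+1)t_1^{j-1}y$ for all $j\ge1$, and no power of $t_1$ kills $\bar y$. This is a contradiction.

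Thus $\nu\ne0$, and $y$ is a nonzero multiple of $s$. By Lemma~\ref{lem:s}, $\lambda_{a+1}\ne0$ and $\lambda_2\cdots\lambda_{a+1}=0$. So $\lambda_{l_0}=0$ for some $2\le l_0\le a$, as required.

For any $b\ge1$, let $j\ge1$ be minimal with $t_1^j\bar s=0$. Then $\rho(j)=0$ by \eqref{eq:rho}. As none of $\lambda_1,\dots,\lambda_a$ is a positive integer, we must have $j=\lambda_{a+1}$ and $l_0<a$. Now $\lambda_l=(l-l_0)K$, so $K=\uu/\vv$ is a positive rational number whose denominator divides $a+1-l_0$. By \eqref{eq:desc}, $\vv$ divides none of $1,\dots,a-l_0$. Hence $\vv=a+1-l_0\ge2$ and $\lambda_{a+1}=\uu$, which is \eqref{eq:exc}.
\end{proof}

For $m=2$, condition \eqref{eq:exc} reads $\vv=n+1$, so the exceptional levels are the admissible levels with denominator $n+1$. When $n=1$, these are $\kk\in-\frac12+\ZZ_{\ge0}$, where the degenerate Virasoro field in the screening operator of \cite{Ada} lies outside the Kac table.

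For $m\ge3$, condition \eqref{eq:exc} forces $\uu$ to divide $m-2$ and then determines $\vv$, so there are finitely many exceptional levels. The example of smallest rank is $\mathfrak{sl}_5$ with Jordan type $(3,1,1)$ at $\kk=-\frac72$. For $m=n+1\ge3$ there are none, which gives the following.

\begin{corollary}
Let $n\ge2$, and let $\kk$ be noncritical with $\kk\notin\ZZ_{\ge0}$. Then the simple affine vertex algebra $\mathsf L_\kk(\sln)$ is the kernel of the single screening operator $\bar S$ on $\W_\kk(\sln,f^{(n)})\otimes\Pi\otimes\B^{\otimes(n-1)}$.
\end{corollary}

\section{Outlook}\label{sec:out}
Theorem~\ref{thm:simple} decides when the resolution of Theorem~\ref{thm:univ} stays exact at its first term on passing to simple quotients. We have not determined how much further exactness persists. Nor have we treated simple quotients at the critical level, where Proposition~\ref{prop:one} is unavailable for lack of a conformal vector.

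The proof of Theorem~\ref{thm:univ} uses little about hooks. It needs the target of the embedding to be a localisation at one free field, and the classical limit of the free-field realisation to be \'etale somewhere on the zero locus of that field. It would be interesting to test these two properties for the embeddings of \cite{FFFN,FKN,BN}.

\end{document}
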